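\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,textheight=25cm,textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Nin}{N_\infty}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sgl}{\mathcal{S}_{\mathrm{gl}}}
\newcommand{\Opgl}{\mathrm{Op}_{\mathrm{gl}}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Eop}{\mathcal{E}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
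\newcommand{\LL}{\mathbf{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\git}{/\!\!/}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Global $N_\infty$-operads and their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrero proved that the homotopy category of global $\Nin$-operads is the poset of global transfer systems. We strengthen this classification in three ways, for all compact Lie groups at once. First, the derived mapping space from an arbitrary operad in orthogonal spaces to a global $\Nin$-operad is empty or contractible, as Barrero expected, and we classify all target operads with this property. Second, the algebras over any such operad are the space-valued global Mackey functors with the prescribed transfers. Third, two such operads are equivalent as soon as their $\infty$-categories of algebras are abstractly equivalent.
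\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a group $G$ acts on a commutative monoid $M$ and $H\leqslant G$ has finite index, then summing over cosets gives a transfer map $M^H\to M^G$. When $M$ is commutative only up to coherent homotopy, transfers are no longer automatic, and one has to specify which of them exist. For a finite group this is the purpose of the $\Nin$-operads of Blumberg and Hill \cite{BH15}. Their work, together with \cite{GW18,Rub21,BP21}, shows that such an operad is determined up to equivalence by its transfers, and it identifies the systems of transfers that occur.

Global homotopy theory \cite{Sch18} treats all compact Lie groups simultaneously. Its unstable objects are orthogonal spaces, and the strictly commutative monoids among them are Schwede's ultra-commutative monoids. Barrero \cite{Bar23a} defined global $\Nin$-operads as certain operads in orthogonal spaces, and proved that their homotopy category is equivalent to the poset of global transfer systems \cite[Theorem~6.7]{Bar23a}. This poset was then computed for abelian groups \cite{Bar23b}. For finite groups, Balchin and Barrero have described it in terms of its irreducible elements \cite{BB26}.

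The classification leaves three questions open. It concerns only the homotopy category, although Barrero expected that derived mapping spaces into a global $\Nin$-operad are empty or contractible \cite[Remark~5.8]{Bar23a}, as they are for a finite group \cite[Proposition~5.5]{BH15}. It does not say what the algebras are. And it does not say whether different transfer systems give different homotopy theories of algebras. We answer all three questions, and we remove the hypothesis that the operad has operations of every arity.

An operad $\Op$ in orthogonal spaces has a space of $G$-fixed operations of arity $A$ for each compact Lie group $G$ and each finite $G$-set $A$. We call $A$ \emph{admissible} if this space is non-empty. The admissible sets form a \emph{global weak indexing system} $I_\Op$ (Definition~\ref{def:ind}). We call $\Op$ a \emph{weak global $\Nin$-operad} if all of these spaces are empty or contractible. Let $\Opgl$ be the $\infty$-category obtained from all operads in orthogonal spaces by inverting their equivalences.

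\begin{thmintro}[Theorem~\ref{thm:operads}]
An operad $\Op$ is a weak global $\Nin$-operad if and only if $\Map_{\Opgl}(\Pop,\Op)$ is empty or contractible for every operad $\Pop$. In that case the mapping space is contractible exactly when $I_\Pop\subset I_\Op$. The $\infty$-category of weak global $\Nin$-operads is the poset of global weak indexing systems, and the $\infty$-category of global $\Nin$-operads is the poset of global transfer systems.
\end{thmintro}

Barrero's theorem is the last assertion on the level of homotopy categories. Our main result extends the classification from operads to algebras. A global weak indexing system $I$ determines an $\infty$-category $\Ac_I$. Its objects are finite disjoint unions of global classifying spaces of compact Lie groups, and its morphisms are spans whose backward leg is a finite cover with fibres in $I$. Let $\Mack_I$ be the $\infty$-category of product-preserving functors from $\Ac_I^{\mathrm{op}}$ to spaces.

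\begin{thmintro}[Theorem~\ref{thm:mackey}]
For every weak global $\Nin$-operad $\Op$, the $\infty$-category $\Alg_\Op$ of $\Op$-algebras in orthogonal spaces is equivalent to $\Mack_{I_\Op}$, compatibly with the forgetful functors to global spaces.
\end{thmintro}

The commutative operad is allowed here, so this describes ultra-commutative monoids with respect to all compact Lie groups. It also leads to a converse in which no compatibility with the forgetful functors is assumed.

\begin{thmintro}[Theorem~\ref{thm:morita}]
Two weak global $\Nin$-operads $\Op$ and $\Pop$ are equivalent if and only if $\Alg_\Op$ and $\Alg_\Pop$ are equivalent as abstract $\infty$-categories.
\end{thmintro}

The closest earlier results are the following. Weak indexing systems for a fixed group go back to \cite{BP21,GW18}, and Stewart \cite{Ste25} showed that they classify the subterminal equivariant $\infty$-operads. Our first theorem is the counterpart for strict operads in orthogonal spaces. For a single finite group, Marc \cite{Mar24,Mar26} identified algebras over $\Nin$-operads with incomplete Mackey functors in spaces. Lenz \cite{Len22} gave a Mackey functor description of ultra-commutative monoids with respect to finite groups. Cnossen, Lenz and Linskens \cite{CLL24} characterized categories of Mackey functors by a universal property, and parametrized methods for compact Lie groups have recently been developed in \cite{BL26,HJS26}. To our knowledge the second theorem is new for every intermediate transfer system, and for ultra-commutative monoids once groups of positive dimension are included. We know of no earlier version of the third.

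The first theorem follows from a refinement of the product argument of \cite[Lemma~5.6]{Bar23a}, together with a global version of Rubin's construction of $\Nin$-operads \cite{Rub21}. For the second, the main difficulty is to produce a coherent functor from algebras to Mackey functors. After replacing the operad, every point of a free algebra has a well-defined finite set of inputs. A morphism of free algebras therefore determines a span of orthogonal spaces, and composition corresponds to strict pullback. We extend the resulting functor to all algebras by bar resolutions and conclude by monadicity. Viewing the free algebra functor as a polynomial functor is a familiar idea; see \cite{GHK22}. For the third theorem we recover $\Ac_I$ from $\Mack_I$, and from it the covering spaces of classifying spaces defined by the admissible sets. A wreath product construction then reduces the problem to Notbohm's theorem that $BG$ determines $G$ \cite{Not95}.

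\section{Background on global homotopy theory}

In this section we fix notation and state the results that we import. Groups are compact Lie groups, subgroups are closed, homomorphisms are continuous and representations are orthogonal. Any action of such a group on a finite set is continuous, because the identity component is divisible. Spaces are compactly generated weak Hausdorff, and $\un=\{1,\dots,n\}$.

We use the following standard facts on $\infty$-categorical localization \cite[Chapter~7]{Cis19}. Localization commutes with finite products of categories. An adjunction whose two functors preserve weak equivalences descends to the localizations, together with its unit and counit, and a Quillen adjunction induces an adjunction of localizations. For a model category, localization commutes with passing to simplicial objects, and for a right proper one it also commutes with passing to slices.

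Let $\LL$ be the topological category of finite-dimensional inner product spaces and linear isometric embeddings. The category $\Spc$ of \emph{orthogonal spaces} consists of the continuous functors from $\LL$ to spaces. Its Day convolution $\boxtimes$ has the terminal object as unit, so there are projections and a natural map $\rho\colon X\boxtimes Y\to X\times Y$. If $Y$ is an orthogonal space with a (possibly trivial) $G$-action, we put
\[\Fix^G Y=\hocolim_{V\subset\Uc_G}Y(V)^G .\]
Here $V$ runs through the finite-dimensional subrepresentations of a complete $G$-universe, and $G$ acts diagonally on $Y(V)$. The functor $\Fix^G$ preserves coproducts and finite products.

\begin{rem}\label{rem:universe}
Any equivariant embedding $u\colon\Uc\to\Uc'$ of complete universes induces an equivalence on these homotopy colimits. Indeed, if $u(V)\subset W\subset\Uc'$, then the inclusion of $W$ can be rotated into $u(\Uc)$, equivariantly and relative to $u(V)$. So all relative homotopy classes are trivial. It follows that for $H\leqslant G$ one may compute $\Fix^H$ using only $G$-representations.
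\end{rem}

The \emph{global equivalences} are the morphisms inverted by all $\Fix^G$. They are the weak equivalences of the global and of the positive global model structure, both of which are proper and topological \cite[Proposition~1.1.7, Theorems~1.2.21 and~1.2.23]{Sch18}. We write $\ell\colon\Spc\to\Sgl$ for the localization.

For a faithful $G$-representation $V$, the orthogonal space $\LL_{G,V}=\LL(V,-)/G$ represents $X\mapsto X(V)^G$. The object $\BB G=\ell\LL_{G,V}$ is independent of $V$, and $\Map(\BB G,\ell X)\simeq\Fix^GX$ naturally in $X$. The set $\pi_0\Map(\BB K,\BB G)$ consists of the conjugacy classes of homomorphisms $K\to G$. Moreover $\BB e=\ast$ and $\Map(\ast,\BB G)\simeq BG$; see \cite[Chapter~1]{Sch18}. Finally, $\Sgl$ is the $\infty$-category of presheaves on the full subcategory spanned by the $\BB G$ \cite{GH07,Kor18,Sch20}.

By an \emph{operad} we mean an operad in $(\Spc,\boxtimes)$. We index operads by finite sets, so that $\Op_n=\Op(\un)$ and each map $f\colon A'\to A$ of finite sets has a composition morphism
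\[\Op(A)\boxtimes\mathop{\boxtimes}_{a\in A}\Op(f^{-1}a)\to\Op(A').\]
If $A$ is a $G$-set of cardinality $n$, then $\Op(A)(V)^G$ is the fixed point space of $\Op_n(V)$ under the graph subgroup of $A$. In view of Remark~\ref{rem:universe}, the lifting conditions in \cite[Definitions~3.5 and~3.9]{Bar23a} say the following.

\begin{defi}
A morphism $\Op\to\Pop$ of operads is an \emph{equivalence} if $\Fix^G\Op(A)\to\Fix^G\Pop(A)$ is an equivalence for every $G$ and every finite $G$-set $A$. An operad $\Op$ is a \emph{global $\Nin$-operad} if every $\Fix^G\Op(A)$ is empty or contractible and every $\Op_n$ is non-empty. If only the first condition holds, we call $\Op$ a \emph{weak global $\Nin$-operad}.
\end{defi}

\begin{thm}[{\cite[Theorems~I and~II]{Bar23c}}]\label{thm:barrero}
The algebras over any operad $\Op$ form a model category whose weak equivalences and fibrations are created in the positive global model structure. Its cofibrations are $h$-cofibrations of orthogonal spaces. An equivalence of operads induces a Quillen equivalence.
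\end{thm}

We write $\Alg_\Op$ for the localization of this model category.

\section{Global weak indexing systems}

In this section we describe the admissible sets of an arbitrary operad. We then show that every possible system of admissible sets comes from a weak global $\Nin$-operad.

\begin{defi}\label{def:ind}
A \emph{global weak indexing system} $I$ assigns to each group $G$ an isomorphism-closed class $I(G)$ of finite $G$-sets, subject to three conditions.
\begin{enumerate}[i)]
\item The one-point $G$-set lies in $I(G)$.
\item If $A\in I(G)$ and $\alpha\colon K\to G$ is a homomorphism, then $\alpha^*A\in I(K)$.
\item If $f\colon A'\to A$ is a map of finite $G$-sets with $A\in I(G)$ and $f^{-1}a\in I(G_a)$ for all $a\in A$, then $A'\in I(G)$.
\end{enumerate}
These systems form a poset under inclusion.
\end{defi}

A \emph{global transfer system} \cite[Definition~4.3]{Bar23a} is a partial order $\leqslant_T$ on compact Lie groups that refines finite-index inclusion and is stable under taking preimages along homomorphisms. Let $I_T(G)$ consist of the finite $G$-sets all of whose stabilizers $H$ satisfy $H\leqslant_TG$.

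\begin{lemm}\label{lem:transfer}
The assignment $T\mapsto I_T$ is an isomorphism from the poset of global transfer systems onto the poset of global weak indexing systems that contain all finite sets with trivial action.
\end{lemm}
\begin{proof}
Conditions i), ii) and iii) for $I_T$ follow from reflexivity, stability under preimages and transitivity, respectively. Clearly $I_T\subset I_{T'}$ if and only if $T\subset T'$.

Suppose that $I$ contains all trivial sets. Applying iii) to inclusions shows that $I(G)$ is closed under $G$-subsets. Applying it to maps to trivial $G$-sets shows that $I(G)$ is closed under disjoint unions. So $I$ is determined by its orbits. Declare $H\leqslant_TG$ if $G/H\in I(G)$. This relation is reflexive by i), and it is transitive by iii) applied to $G/K\to G/H$. It is stable under preimages because $K/\alpha^{-1}(H)$ embeds in $\alpha^*(G/H)$. By construction $I=I_T$.
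\end{proof}

\begin{ex}
Many systems do not come from transfer systems. The non-empty sets in $I_T$ form one, which describes non-unital algebras. The sets with at most one element form another, which describes pointed objects. For any submonoid $Q\subset\mathbb N$, the sets $A$ with $|A|-1\in Q$ form a third.
\end{ex}

For an operad $\Op$, let $I_\Op(G)$ be the class of finite $G$-sets $A$ with $\Fix^G\Op(A)\neq\emptyset$. The next proof follows \cite[Lemma~4.12]{BH15} and \cite[Proposition~5.3]{Bar23a}.

\begin{prop}
For every operad $\Op$, the classes $I_\Op(G)$ form a global weak indexing system.
\end{prop}
\begin{proof}
The unit of $\Op$ gives i), and restricting representations along $\alpha$ gives ii). For iii), choose a $G$-representation $V$ so large that there are points $o\in\Op(A)(V)^G$ and $o_a\in\Op(f^{-1}a)(V)^{G_a}$, where $a$ runs through orbit representatives. Put $o_{ga}=g\cdot o_a$. The operadic composite of $o$ with the family $(o_a)_{a\in A}$ is a $G$-fixed point of $\Op(A')(V\oplus V^A)$, where $G$ acts on $V^A$ through both $V$ and $A$.
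\end{proof}

\begin{constr}
Choose representatives $(G,A)$ of the isomorphism classes of pairs consisting of a group $G$ and a finite $G$-set $A$. For each such $G$ choose a faithful representation $V_G$. Given $I$ and a finite set $S$, put
\[M_I(S)(V)=\coprod_{(G,A),\ A\in I(G)}\LL(V_G,V)\times_G\Bij(A,S).\]
Let $F_I(-)(V)$ be the free topological operad on the symmetric sequence $M_I(-)(V)$. For a space $Y$, let $\mathsf EY$ be the realization of the simplicial space $[k]\mapsto Y^{k+1}$. The functor $\mathsf E$ is continuous and preserves finite products. Hence
\[\Nop_I(S)(V)=\mathsf E\bigl(F_I(S)(V)\bigr)\]
defines an operad in $(\Spc,\times)$, which $\rho$ turns into an operad in $(\Spc,\boxtimes)$. The construction is strictly functorial in $I$.
\end{constr}

\begin{prop}\label{prop:realize}
The operad $\Nop_I$ is a weak global $\Nin$-operad with $I_{\Nop_I}=I$.
\end{prop}
\begin{proof}
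Let $S$ be a finite $K$-set. Realization commutes with fixed points \cite[Proposition~B.1]{Sch18}, so $(\mathsf EY)^K=\mathsf E(Y^K)$. This space is contractible if $Y^K\neq\emptyset$ and empty otherwise. It therefore suffices to show that $F_I(S)(V)^K$ is non-empty for some $K$-representation $V$ if and only if $S\in I(K)$.

We first check this for $M_I$. The point $[\id,\id]\in M_I(A)(V_G)$ is $G$-fixed. Conversely, suppose that $[\psi,\beta]\in\LL(V_G,V)\times_G\Bij(A,S)$ is $K$-fixed. Since $G$ acts freely on $\LL(V_G,V)$, there is a unique homomorphism $\alpha\colon K\to G$ with $k\psi=\psi\alpha(k)$ and $k\beta=\beta\alpha(k)$. Thus $S\cong\alpha^*A$ lies in $I(K)$. The same freeness shows that $\Aut(S)$ acts freely on $M_I(S)(V)$.

Since $M_I$ maps to $F_I$, it remains to show that a $K$-fixed point of $F_I(S)(V)$ forces $S\in I(K)$. Such a point is the isomorphism class of a finite rooted tree with leaf set $S$, in which each vertex with input set $A$ is decorated by a point of $M_I(A)(V)$. Decorated trees have no non-trivial automorphisms, because the symmetric groups act freely on the decorations. So $K$ acts on the tree, compatibly with the leaves and the decorations.

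We argue by induction on the number of vertices, for all $K$ at once. If there are no vertices, then $S$ is a point. Otherwise the decoration of the root vertex is $K$-fixed, so its input set $A$ lies in $I(K)$. The subtree above $a\in A$ is $K_a$-fixed, so its set of leaves lies in $I(K_a)$ by induction. Now apply iii) to the evident map $S\to A$.
\end{proof}

\section{The structure of the \texorpdfstring{$\infty$}{infinity}-category of global operads}

We can now prove the first theorem of the introduction. An object $X$ of an $\infty$-category is \emph{subterminal} if all mapping spaces into $X$ are empty or contractible. If the product $X\times X$ exists, this holds if and only if the diagonal $X\to X\times X$ is an equivalence.

\begin{thm}\label{thm:operads}
\leavevmode
\begin{enumerate}[i)]
\item The subterminal objects of $\Opgl$ are exactly the weak global $\Nin$-operads.
\item If $\Op$ is a weak global $\Nin$-operad and $\Pop$ is any operad, then $\Map_{\Opgl}(\Pop,\Op)$ is contractible if $I_\Pop\subset I_\Op$ and empty otherwise.
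\item The functor $\Pop\mapsto I_\Pop$ from $\Opgl$ to the poset of global weak indexing systems has the fully faithful right adjoint $I\mapsto\Nop_I$. Its essential image consists of the weak global $\Nin$-operads.
\item The $\infty$-categorical localization of the category of global $\Nin$-operads embeds fully faithfully in $\Opgl$, and it is equivalent to the poset of global transfer systems.
\end{enumerate}
\end{thm}
\begin{proof}
Products of operads are formed in symmetric sequences, so
\begin{equation}\label{eq:prod}
\Fix^G(\Op\times\Pop)(A)\simeq\Fix^G\Op(A)\times\Fix^G\Pop(A).
\end{equation}
In particular the product functor preserves equivalences. The adjunction between the diagonal functor and the product functor therefore descends to the localizations. Thus $\Op\times\Pop$ is also a product in $\Opgl$.

The functors $\Op\mapsto\Fix^G\Op(A)$ factor through $\Opgl$. Hence a morphism of operads becomes invertible in $\Opgl$ only if it is an equivalence. By \eqref{eq:prod}, the diagonal of $\Op$ is an equivalence if and only if every space $\Fix^G\Op(A)$ is subterminal, that is, empty or contractible. This proves i).

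A morphism $\Pop\to\Op$ in $\Opgl$ induces maps $\Fix^G\Pop(A)\to\Fix^G\Op(A)$, so it forces $I_\Pop\subset I_\Op$. Conversely, suppose that this inclusion holds and that $\Op$ is a weak global $\Nin$-operad. Then the projection $\Pop\times\Op\to\Pop$ is an equivalence by \eqref{eq:prod}, and the zigzag $\Pop\leftarrow\Pop\times\Op\to\Op$ gives a point of the mapping space. Together with i) this proves ii). Part iii) follows from ii) and Proposition~\ref{prop:realize}.

The category of global $\Nin$-operads is closed under binary products. So the same arguments compute the mapping spaces in its localization, with the same result. A weak global $\Nin$-operad $\Op$ is a global $\Nin$-operad exactly when $I_\Op$ contains all trivial sets. Now iv) follows from Lemma~\ref{lem:transfer} and Proposition~\ref{prop:realize}.
\end{proof}

\section{Finite covers and global Mackey functors}

Fix a global weak indexing system $I$. In this section we define $\Mack_I$, and we relate the covers used in its definition to covering maps of orthogonal spaces.

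\begin{defi}
A morphism $p\colon E\to X$ of orthogonal spaces is a \emph{strict cover} if each $p(V)$ is a covering map with finite, possibly empty, fibres, and each structure map $E(\psi)$ maps fibres bijectively onto fibres. For $x\in X(V)^G$ the fibre $E_x$ is then a finite $G$-set. We call $p$ a \emph{strict $I$-cover} if all of these $G$-sets lie in $I(G)$.
\end{defi}

Strict $I$-covers are closed under pullback. By Definition~\ref{def:ind} they contain the isomorphisms and are closed under composition.

\begin{lemm}\label{lem:fibre}
Let $p\colon E\to X$ be a strict cover. The homotopy fibre of $\Fix^Gp$ over $x\in X(V)^G$ is the set $(E_x)^G$. Consequently $\ell$ preserves pullbacks along $p$.
\end{lemm}
\begin{proof}
Over an open subset of $X(V)^G$ on which the covering is trivial, the action of the finite group $\pi_0G$ on the fibres is locally constant. So $E(V)^G\to X(V)^G$ is a covering map with fibres $(E_x)^G$. These fibres do not change when $V$ is enlarged, and homotopy fibres commute with filtered homotopy colimits. The last claim follows because the functors $\Fix^G$ jointly detect pullback squares in $\Sgl$.
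\end{proof}

Let $V$ be a faithful $G$-representation and $A$ a finite $G$-set. Then $\LL(V,-)\times_GA\to\LL_{G,V}$ is a strict cover. We denote its image under $\ell$ by $A\git G\to\BB G$. Thus $(G/H)\git G=\BB H$. A $K$-fixed point $[\psi]$ of $\LL_{G,V}(W)$ determines a homomorphism $\alpha\colon K\to G$ by $k\psi=\psi\alpha(k)$, and the fibre over it is $\alpha^*A$. So this is a strict $I$-cover if $A\in I(G)$. The first part of the next lemma is a special case of a result of Rezk \cite{Rez14}.

\begin{lemm}\label{lem:git}
The functor $A\mapsto A\git G$ from finite $G$-sets to $(\Sgl)_{/\BB G}$ is fully faithful. If $p\colon E\to X$ is a strict cover and $x\in X(V)^G$ with $V$ faithful, then the pullback of $\ell p$ along $x\colon\BB G\to\ell X$ is $E_x\git G$.
\end{lemm}
\begin{proof}
The space of maps $\BB H\to A\git G$ over $\BB G$ is the homotopy fibre of $\Fix^H(\LL(V,-)\times_GA)$ over the point $[\id]\in\LL_{G,V}(V)^H$. By Lemma~\ref{lem:fibre} it is $A^H$. Decomposing the source into orbits gives the first claim.

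For the second, consider the morphism $\LL(V,-)\times_GE_x\to\LL_{G,V}\times_XE$ given by $[\psi,e]\mapsto([\psi],E(\psi)e)$. It is a map of coverings that is bijective on fibres, so it is an isomorphism. Now use Lemma~\ref{lem:fibre}.
\end{proof}

\begin{defi}
A morphism $E\to X$ in $\Sgl$ is an \emph{$I$-cover} if its pullback along every $\BB G\to X$ is equivalent over $\BB G$ to $A\git G$ for some $A\in I(G)$.
\end{defi}

By Lemma~\ref{lem:git}, the functor $\ell$ takes strict $I$-covers to $I$-covers. It also follows that the space of $I$-covers of $\BB G$ is the groupoid $I(G)^\simeq$ of $G$-sets in $I(G)$ and their isomorphisms.

The $I$-covers contain the equivalences and are closed under pullback. To see that they are closed under composition, it suffices to consider $E'\to E\to\BB G$. Here $E=\coprod_i\BB H_i$ and $E'=\coprod_iA_i\git H_i$ with $A_i\in I(H_i)$. Then $E'=(\coprod_iG\times_{H_i}A_i)\git G$, and condition iii) applies.

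We may therefore form the $\infty$-category $\Span_I$ of spans \cite{Bwk17,HHLN23}. It has the same objects as $\Sgl$, and its morphisms from $Z$ to $X$ are the spans $Z\leftarrow E\to X$ whose left leg is an $I$-cover. Remembering only the left leg gives a map from $\Map_{\Span_I}(Z,X)$ to the space of $I$-covers of $Z$, whose fibre over $E$ is $\Map(E,X)$. In particular
\begin{equation}\label{eq:mapspan}
\Map_{\Span_I}(\BB G,X)\simeq\colim_{A\in I(G)^\simeq}\Map(A\git G,X).
\end{equation}
Let $\iota\colon\Sgl\to\Span_I$ be the inclusion of the spans whose left leg is an equivalence. It preserves finite coproducts, because an $I$-cover of a coproduct is the same as an $I$-cover of each summand.

\begin{defi}
Let $\FF\subset\Sgl$ and $\Ac_I\subset\Span_I$ be the full subcategories on the finite coproducts of the objects $\BB G$. The $\infty$-category $\Mack_I$ of \emph{global $I$-Mackey functors} consists of the functors from $\Ac_I^{\mathrm{op}}$ to spaces that preserve finite products.
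\end{defi}

For example, an object $M$ of $\Mack_{I_T}$ has a commutative monoid $M(\BB G)$ in spaces for each $G$. It has restriction maps along all homomorphisms, and a transfer $M(\BB H)\to M(\BB G)$ whenever $H\leqslant_TG$. Composition of spans encodes the double coset formula and its coherences.

The category $\FF$ is the free finite coproduct completion of the subcategory on the $\BB G$. So $\Sgl$ is the $\infty$-category of product-preserving presheaves on $\FF$, and restriction along $\iota$ gives a functor $U\colon\Mack_I\to\Sgl$. Let $y\colon\Span_I\to\Mack_I$ be the restricted Yoneda functor. The effect of $\iota$ on mapping spaces is a natural map $u\colon X\to Uy\iota X$.

\begin{lemm}\label{lem:free}
The functor $U$ is conservative and preserves sifted colimits. The map $u$ exhibits $y\iota$ as its left adjoint.
\end{lemm}
\begin{proof}
Limits and sifted colimits of product-preserving presheaves are pointwise, and $\FF\to\Ac_I$ is essentially surjective. This gives the first claim and shows that $U$ has a left adjoint $L$. The transformation $L\to y\iota$ adjoint to $u$ is an equivalence on $\FF$ by the Yoneda lemma. Since $A\git G\in\FF$, formula \eqref{eq:mapspan} shows that $y\iota$ preserves sifted colimits. So does $L$, and $\FF$ generates $\Sgl$ under sifted colimits.
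\end{proof}

\section{Algebras over weak global \texorpdfstring{$\Nin$}{N-infinity}-operads}

In this section we prove our main result, Theorem~\ref{thm:mackey}. Let $\Op$ be a weak global $\Nin$-operad and put $I=I_\Op$.

We begin by improving $\Op$. Let $\Eop$ be the operad obtained from the Barratt--Eccles operad by setting
\[\Eop_n(V)=\mathrm{map}(\LL(V,\mathbb R^\infty),E\Sigma_n).\]
Every $\Fix^G\Eop(A)$ is contractible by \cite[Proposition~6.5 and Remark~6.8]{Bar23a}. Hence $\Op\times\Eop\to\Op$ is an equivalence. By Theorem~\ref{thm:barrero} we may therefore assume that \emph{$\Op$ comes with a morphism to $\Eop$}. This is useful because $\Eop_n(V)$ is a Hausdorff space with a free $\Sigma_n$-action.

\begin{lemm}\label{lem:orbits}
Let $Y$ be an orthogonal space with a $\Sigma_n$-action and an equivariant morphism to $\Eop_n$. Then $Y\times_{\Sigma_n}\un\to Y/\Sigma_n$ is a strict cover, and there is a natural equivalence
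\[\Fix^G(Y/\Sigma_n)\simeq\Bigl(\coprod_{\phi\colon G\to\Sigma_n}\Fix^G(\phi^*Y)\Bigr)_{h\Sigma_n}.\]
\end{lemm}
\begin{proof}
Every point of $\Eop_n(V)$ has a neighbourhood that is disjoint from its other translates, so the same holds in $Y(V)$. Thus $Y(V)\to Y(V)/\Sigma_n$ is a principal covering, which gives the first claim. A point of $Y(V)$ lies over a $G$-fixed point if and only if it belongs to $(\phi^*Y)(V)^G$ for some $\phi$, and this $\phi$ is unique. There are finitely many $\phi$, and these subspaces are closed. Hence
\[\coprod_\phi(\phi^*Y)(V)^G\to(Y(V)/\Sigma_n)^G\]
is a principal $\Sigma_n$-covering. Now pass to homotopy colimits over $V$.
\end{proof}

Let $(\PP,\mu,\eta)$ be the free $\Op$-algebra monad. We also consider a version with one marked input:
\[\PP X=\coprod_n(\Op_n\boxtimes X^{\boxtimes n})/\Sigma_n,\qquad\PP'X=\coprod_n(\Op_n\boxtimes X^{\boxtimes n})\times_{\Sigma_n}\un.\]
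Forgetting the mark and projecting to the marked factor give a span
\begin{equation}\label{eq:univ}
\PP X\longleftarrow\PP'X\longrightarrow X.
\end{equation}
Its left leg is a strict cover by Lemma~\ref{lem:orbits}. A $G$-fixed point with fibre $A$ lifts to a $G$-fixed point of $\Op(A)\boxtimes X^{\boxtimes A}$, which projects to one of $\Op(A)$. So the left leg is a strict $I$-cover, and \eqref{eq:univ} defines a morphism $\iota\ell\PP X\to\iota\ell X$ in $\Span_I$. Applying $Uy$ and precomposing with $u$ gives a map
\[\theta_X\colon\ell\PP X\to Uy\iota\ell X.\]
Explicitly, $\theta_X$ sends $z\colon\BB G\to\ell\PP X$ to the pullback of \eqref{eq:univ} along $z$.

\begin{prop}\label{prop:theta}
The functor $\PP$ preserves global equivalences, and $\theta_X$ is an equivalence for every orthogonal space $X$.
\end{prop}
\begin{proof}
Put $D=\PP(\ast)$, $D'=\PP'(\ast)$ and $\Pi X=\coprod_n\Op_n\times_{\Sigma_n}X^n$. Lemma~\ref{lem:orbits} and Lemma~\ref{lem:box} from the appendix show that $\rho\colon\PP X\to\Pi X$ is a global equivalence. For a finite $G$-set $A$ we have $\Fix^G(X^A)\simeq\prod_{[a]\in A/G}\Fix^{G_a}X$. So $\Pi$ preserves global equivalences by Lemma~\ref{lem:orbits}, and hence so does $\PP$.

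A point of $\Pi X(V)$ is a point $d\in D(V)$ together with a function $D'_d\to X(V)$. Since $D'\to D$ is a strict cover, morphisms $Z\to\Pi X$ over $D$ correspond to morphisms $Z\times_DD'\to X$. We obtain an adjunction
\[-\times_DD'\colon\Spc_{/D}\rightleftarrows\Spc\colon\Pi ,\]
whose counit is evaluation. By Lemma~\ref{lem:fibre} the left adjoint preserves global equivalences and computes the pullback in $\Sgl$. The adjunction therefore descends to one between $(\Sgl)_{/\ell D}$ and $\Sgl$, with the same counit.

The span \eqref{eq:univ} is the pullback along $\rho$ of the span $\Pi X\leftarrow\Pi X\times_DD'\to X$. It thus suffices to show that pulling back the latter span gives an equivalence in the top row of the commutative square
\[\begin{tikzcd}
\Map(\BB G,\ell\Pi X)\arrow[r]\arrow[d]&\Map_{\Span_I}(\BB G,\ell X)\arrow[d]\\
\Map(\BB G,\ell D)\arrow[r,"\chi"]&I(G)^\simeq .
\end{tikzcd}\]
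Here $\chi$ is given by pulling back $\ell D'$. On the vertical fibres over a point $d$ we obtain the map
\[\Map_{/\ell D}(\BB G,\ell\Pi X)\to\Map(\BB G\times_{\ell D}\ell D',\ell X)\]
that pulls back and composes with the counit. This is the adjunction equivalence.

It remains to show that $\chi$ is an equivalence. Since $\Op$ is a weak global $\Nin$-operad, Lemma~\ref{lem:orbits} identifies its source with $\coprod_{[A]}B\Aut_G(A)$, where $A$ runs through the isomorphism classes in $I(G)$. By Lemma~\ref{lem:git}, the map $\chi$ sends $d\in D(V)^G$ to the $G$-set $D'_d$, so it is bijective on components. It sends a path in $D(V)^G$ to transport along the covering, as one sees by pulling back $D'$ to $\LL_{G,V}\times[0,1]$. The loop corresponding to $\sigma\in\Aut_G(A)$ lifts, for large $V$, to a path from some $o$ to $\sigma o$ in $\Op(A)(V)^G$. Transport along it takes $[o,a]$ to $[\sigma o,a]=[o,\sigma^{-1}a]$. Hence $\chi$ is bijective on fundamental groups. Both sides are $1$-types, so $\chi$ is an equivalence.
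\end{proof}

Next we make the spans \eqref{eq:univ} functorial. Let $\Kl$ be the Kleisli category of $\PP$. Its objects are orthogonal spaces, and a morphism from $X$ to $Y$ is a morphism $X\to\PP Y$ of orthogonal spaces, or equivalently a morphism $\PP X\to\PP Y$ of algebras. The canonical functor $F\colon\Spc\to\Kl$ has a right adjoint $R$ with $RX=\PP X$.

\begin{prop}\label{prop:kappa}
There is a functor $\kappa\colon\Kl\to\Span_I$ with $\kappa F\simeq\iota\ell$ that sends $f\colon X\to\PP Y$ to the image under $\ell$ of the span $X\leftarrow f^*\PP'Y\to Y$.
\end{prop}
\begin{proof}
Spans in $\Spc$ whose left leg is a strict $I$-cover form a $(2,1)$-category. By Lemmas~\ref{lem:fibre} and~\ref{lem:git}, $\ell$ induces a functor from its nerve to $\Span_I$. So it suffices to make the stated assignment into a pseudofunctor to this $(2,1)$-category, extending the inclusion of $\Spc$.

For $h\colon Y\to Z$ we have $\PP'Y\cong(\PP h)^*\PP'Z$, compatibly with the projections to $Z$. We also have $\eta^*\PP'Y\cong Y$ as spans from $Y$ to $Y$. We claim that there is a natural isomorphism
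\begin{equation}\label{eq:mu}
\mu^*\PP'Z\cong\PP'\PP Z\times_{\PP Z}\PP'Z
\end{equation}
of spans from $\PP\PP Z$ to $Z$. Indeed, $\boxtimes$ preserves colimits in each variable. So $\PP\PP Z$ is the coproduct, over isomorphism classes of maps $q\colon S_2\to S_1$ of finite sets, of the quotients $W_q/\Aut(q)$, where
\[W_q=\Op(S_1)\boxtimes\mathop{\boxtimes}_{s\in S_1}\Op(q^{-1}s)\boxtimes Z^{\boxtimes S_2}.\]
The group $\Aut(q)$ acts freely on the Hausdorff space $\Eop(S_1)(V)\times\prod_s\Eop(q^{-1}s)(V)$, to which $W_q(V)$ maps equivariantly. Hence $W_q\times_{\Aut(q)}S_2$ is a strict cover of $W_q/\Aut(q)$. It maps to both sides of \eqref{eq:mu}, bijectively on fibres. On both sides, the right leg sends a point marked by $t\in S_2$ to its projection to the $t$-th copy of $Z$. This proves the claim.

For $f\colon X\to\PP Y$ and $g\colon Y\to\PP Z$ we now obtain an isomorphism of spans
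\[(\mu\circ\PP g\circ f)^*\PP'Z\cong f^*(\PP g)^*\bigl(\PP'\PP Z\times_{\PP Z}\PP'Z\bigr)\cong f^*\PP'Y\times_Yg^*\PP'Z .\]
Together with $\eta^*\PP'Y\cong Y$, these are the structure isomorphisms of the pseudofunctor.

The coherence axioms are equalities between isomorphisms of covers, so they can be checked on fibres. By naturality, the associativity axiom reduces to the universal case, over $\PP\PP\PP Z$. A point there is represented by a chain $S_3\to S_2\to S_1$ of finite sets and a point of the corresponding box product. By associativity of $\Op$, the two ways of composing give the same point of $\Op(S_3)\boxtimes Z^{\boxtimes S_3}$. The fibre of every cover involved is thereby identified with $S_3$, and both isomorphisms to be compared are the identity of $S_3$. The unit axioms follow in the same way from the cases $S_1=\ast$ and $q=\id$. Finally, $\eta^*\PP'Y\cong Y$ identifies the restriction of the pseudofunctor along $F$ with the inclusion of $\Spc$.
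\end{proof}

The last ingredient concerns colimits of algebras. For $\Nin$-operads over a finite group, the corresponding question is treated in \cite{Mar26}.

\begin{prop}\label{prop:monadic}
The forgetful functor $\Alg_\Op\to\Sgl$ is conservative, has a left adjoint induced by $\PP$, and preserves colimits of simplicial objects.
\end{prop}
\begin{proof}
Conservativity follows from Theorem~\ref{thm:barrero}. The adjunction descends because $\PP$ preserves global equivalences.

Geometric realization of simplicial orthogonal spaces is strong symmetric monoidal, because $\boxtimes$ preserves colimits and products with spaces in each variable. Its adjunction with $C\mapsto C^{\Delta^\bullet}$ therefore lifts to $\Op$-algebras. The positive global model structure is topological, so $C\mapsto C^{\Delta^\bullet}$ is right Quillen for the Reedy model structure, both for orthogonal spaces and for algebras. It is also naturally equivalent to the constant diagram functor. Thus in both $\infty$-categories the colimit of a simplicial object is the realization of a Reedy cofibrant model.

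Let $C_\bullet$ be a Reedy cofibrant simplicial algebra, and let $X_\bullet\to C_\bullet$ be a Reedy cofibrant replacement in orthogonal spaces. We have to show that $|X_\bullet|\to|C_\bullet|$ is a global equivalence. The degeneracies of a Reedy cofibrant object are cofibrations. By Theorem~\ref{thm:barrero}, applied to $\Op$ and to the trivial operad, those of $C_\bullet$ and $X_\bullet$ are $h$-cofibrations. So the simplicial spaces $C_\bullet(V)^G$ and $X_\bullet(V)^G$ are good in the sense of Segal, and their realizations are homotopy colimits \cite[Appendix~A]{Seg74}. Realization commutes with fixed points. Interchanging homotopy colimits gives $\Fix^G|C_\bullet|\simeq\hocolim_{\Delta^{\mathrm{op}}}\Fix^GC_\bullet$, and likewise for $X_\bullet$. The claim follows.
\end{proof}

\begin{thm}\label{thm:mackey}
For every weak global $\Nin$-operad $\Op$ there is an equivalence $\Alg_\Op\simeq\Mack_{I_\Op}$ that commutes with the forgetful functors to $\Sgl$.
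\end{thm}
\begin{proof}
As above, we may assume that $\Op$ maps to $\Eop$. Let $\epsilon\colon FR\to\id_\Kl$ be the counit, and consider the natural transformation of functors on $\Kl$
\[\theta\colon\ell R\xrightarrow{\ u\ }Uy\iota\ell R\simeq Uy\kappa FR\xrightarrow{\ \epsilon\ }Uy\kappa .\]
The Kleisli morphism $\epsilon_X$ is given by the identity of $\PP X$, so $\kappa(\epsilon_X)$ is the span \eqref{eq:univ}. The components of $\theta$ are therefore the maps $\theta_X$, and $\theta$ is an equivalence by Proposition~\ref{prop:theta}. The triangle identity gives $\theta_X\circ\ell\eta_X\simeq u_{\ell X}$.

An $\Op$-algebra $C$ has a bar resolution $[k]\mapsto\PP^{k+1}C$ by free algebras. We regard it as a simplicial object $\mathrm{Bar}_\bullet(C)$ of $\Kl$, functorial in $C$, and we define
\[\Psi(C)=\colim_{\Delta^{\mathrm{op}}}\,y\kappa\,\mathrm{Bar}_\bullet(C)\in\Mack_I .\]
The augmented simplicial orthogonal space $R\,\mathrm{Bar}_\bullet(C)\to C$ is split, so $\ell$ takes it to a colimit diagram. Using Lemma~\ref{lem:free} and $\theta$ we get natural equivalences
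\[U\Psi(C)\simeq\colim_{\Delta^{\mathrm{op}}}\,\ell R\,\mathrm{Bar}_\bullet(C)\simeq\ell C .\]
Since $U$ is conservative, $\Psi$ inverts global equivalences. It thus induces a functor $\Psi\colon\Alg_\Op\to\Mack_I$ over $\Sgl$.

If $C=\PP X$ is free, the augmentation of the bar resolution also lies in $\Kl$. It gives a map $\Psi(\PP X)\to y\kappa FX\simeq y\iota\ell X$. By naturality of $\theta$, the functor $U$ takes this map to $\theta_X$. So it is an equivalence, and it carries $\ell\eta_X$ to $u_{\ell X}$. By Lemma~\ref{lem:free}, the map $\ell\eta_X$ therefore exhibits $\Psi(\PP X)$ as the free Mackey functor on $\ell X$.

Both $\Alg_\Op$ and $\Mack_I$ have colimits of simplicial objects. Their forgetful functors are conservative right adjoints that preserve these colimits, by Proposition~\ref{prop:monadic} and Lemma~\ref{lem:free}. In this situation a functor over $\Sgl$ that preserves free objects is an equivalence \cite[Corollary~4.7.3.16]{HA}.
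\end{proof}

Taking $\Op$ to be the commutative operad gives the following.

\begin{coro}
The $\infty$-category of ultra-commutative monoids, localized at the global equivalences for all compact Lie groups, is equivalent to $\Mack_I$, where $I$ consists of all finite $G$-sets.
\end{coro}

\section{Recovering the operad from its algebras}

Our goal in this section is to reconstruct $I$ from the abstract $\infty$-category $\Mack_I$. We first recover the subcategory $\Ac_I$.

Let $X=\coprod_i\BB G_i$ and $Y=\coprod_j\BB K_j$. The \emph{degree} of a span $X\leftarrow E\to Y$ is the matrix whose $(i,j)$-entry counts the points that map to $\BB K_j$ in the fibre of $E$ over a point $\ast\to\BB G_i$. Composition of spans multiplies degrees. In particular equivalent objects of $\Ac_I$ have the same number of summands.

\begin{lemm}\label{lem:idem}
Idempotents split in the homotopy category of $\Ac_I$. Consequently the compact projective objects of $\Mack_I$ are exactly the objects $yX$ with $X\in\Ac_I$.
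\end{lemm}
\begin{proof}
Let $e$ be an idempotent on $X=\coprod_{i=1}^k\BB G_i$, with degree matrix $M$. We use induction on $k$, the case $k=0$ being trivial.

Suppose that the $i$-th row or column of $M$ vanishes, and let $X'$ be the complement of $\BB G_i$. Then $e$ factors as $ab$, with $b\colon X\to X'$ and $a\colon X'\to X$. For a column, the right leg of $e$ lands in $X'$. For a row, the left leg lands in $X'$, and $X'\to X$ is an $I$-cover because $\emptyset\in I(G_i)$. Now $bea$ is an idempotent on $X'$. By induction $bea=sr$ with $rs=\id$. Then $e=(eas)(rbe)$ and $(rbe)(eas)=\id$, so $e$ splits.

Suppose next that no row or column vanishes. Let $\mathbf 1$ be the vector with all entries $1$. Then $M\mathbf 1-\mathbf 1$ has non-negative entries, and it is annihilated by $M$ because $M^2=M$. Since no column vanishes, $M\mathbf 1=\mathbf 1$. So $M$ is the matrix of a surjective idempotent self-map of $\{1,\dots,k\}$, which is the identity.

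It follows that $e$ is induced by endomorphisms $\alpha$ of the groups $G=G_i$, each satisfying $\alpha^2=c_g\alpha$ for some conjugation $c_g$. Put $H=\alpha(G)$. Then $\alpha$ agrees with $c_g$ on $H$, so $gHg^{-1}\subset H$. Equality holds because both groups have the same dimension and the same number of components. Hence $c_g^{-1}\alpha$ is a retraction of $G$ onto $H$ that is conjugate to $\alpha$. This splits $e$.

The compact projective objects of $\Mack_I$ are the retracts of representable objects \cite[Proposition~5.5.8.25]{HTT}. A retract of $yX$ splits an idempotent on $X$ in the homotopy category. Splittings are unique up to isomorphism, so the retract is representable.
\end{proof}

We will use Notbohm's theorem \cite{Not95}: two compact Lie groups, not necessarily connected, are isomorphic if their classifying spaces are homotopy equivalent. We need the following relative version.

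\begin{lemm}\label{lem:notbohm}
Let $A$ be a $G$-set and $A'$ a $G'$-set, both of cardinality $n$. Suppose that there is a homotopy equivalence $BG\simeq BG'$ that commutes up to homotopy with the classifying maps to $B\Sigma_n$. Then there is an isomorphism $\alpha\colon G\to G'$ with $\alpha^*A'\cong A$.
\end{lemm}
\begin{proof}
Choose a non-abelian finite simple group $S$ of order greater than $|\pi_0G|=|\pi_0G'|$. Put $W=S^A\rtimes G$ and $W'=S^{A'}\rtimes G'$. The space $BW$ is the homotopy pullback of $B(S\wr\Sigma_n)\to B\Sigma_n$ along $BG\to B\Sigma_n$, and similarly for $BW'$. Thus $BW\simeq BW'$, and Notbohm's theorem gives an isomorphism $W\cong W'$.

Let $N$ be a normal subgroup of $W$ that is isomorphic to a finite power of $S$. Its image $\overline N$ in $G$ is again a power of $S$. Being finite and normal, $\overline N$ commutes with the identity component of $G$. As $\overline N$ has trivial centre, it embeds in $\pi_0G$. It is therefore trivial by the choice of $S$.

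Hence $S^A$ is the largest normal subgroup of $W$ isomorphic to a finite power of $S$, and likewise for $S^{A'}$ in $W'$. The isomorphism $W\cong W'$ matches these subgroups, so it induces an isomorphism $\alpha\colon G\to G'$. The $G$-set $A$ is the set of minimal normal subgroups of $S^A$, with the conjugation action of $W/S^A$. So $\alpha^*A'\cong A$.
\end{proof}

\begin{thm}\label{thm:morita}
For weak global $\Nin$-operads $\Op$ and $\Pop$ the following are equivalent.
\begin{enumerate}[i)]
\item $I_\Op=I_\Pop$.
\item $\Op$ and $\Pop$ are connected by a zigzag of equivalences of operads.
\item The model categories of $\Op$-algebras and $\Pop$-algebras are Quillen equivalent.
\item The $\infty$-categories $\Alg_\Op$ and $\Alg_\Pop$ are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
If i) holds, then $\Op\leftarrow\Op\times\Pop\to\Pop$ is a zigzag of equivalences. Theorem~\ref{thm:barrero} shows that ii) implies iii), and iii) clearly implies iv).

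Assume iv), and put $I=I_\Op$ and $J=I_\Pop$. By Theorem~\ref{thm:mackey} and Lemma~\ref{lem:idem} we obtain an equivalence $\Theta\colon\Ac_I\to\Ac_J$. By symmetry it suffices to show that $I\subset J$. We do this in four steps.

\emph{Step 1: the objects.} The $\BB G$ are the non-initial objects that are not coproducts of two non-initial objects. So $\Theta$ takes each $\BB G$ to some $\BB G'$. A homotopy idempotent on $\BB G$ has degree $0$ or $1$, and it has degree $0$ exactly when it factors through the initial object. The endomorphisms of degree $1$ are, up to homotopy, the conjugacy classes of homomorphisms $G\to G$. The trivial homomorphism is idempotent, and it is conjugate to the identity only if $G=e$. Thus $\ast$ is the only $\BB G$ on which every homotopy idempotent is the identity or factors through the initial object. It follows that $\Theta(\ast)\simeq\ast$.

\emph{Step 2: the endomorphisms of the point.} By \eqref{eq:mapspan} we have $\Map_{\Ac_I}(\ast,\ast)\simeq\coprod_{\un\in I(e)}B\Sigma_n$. The fold map induces a covering
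\[\Map_{\Ac_I}(\ast,\ast\amalg\ast)\to\Map_{\Ac_I}(\ast,\ast),\]
whose fibre over $B\Sigma_n$ is the $\Sigma_n$-set of subsets of $\un$. The equivalence $\Theta$ respects these coverings. It therefore preserves $n$, and it acts on $B\Sigma_n$ by an automorphism of $\Sigma_n$ that preserves the number of subsets fixed by each permutation. The transpositions are exactly the permutations that fix $2^{n-1}$ subsets, and an automorphism of $\Sigma_n$ that preserves transpositions is inner. So $\Theta$ is homotopic to the identity on $B\Sigma_n$, including when $n=6$.

\emph{Step 3: the classifying spaces.} A morphism $\ast\to\BB G$ in $\Ac_I$ has a left inverse if and only if it has degree $1$. These morphisms form the component $\Map_{\Sgl}(\ast,\BB G)\simeq BG$. So if $\Theta(\BB G)\simeq\BB G'$, then $\Theta$ induces a homotopy equivalence $BG\simeq BG'$.

\emph{Step 4: the admissible sets.} Let $A\in I(G)$ have cardinality $n$, and let $t_A$ be the span $\BB G\leftarrow A\git G\to\ast$. Composition with $t_A$ restricts to a map $BG\to B\Sigma_n$, which is the classifying map of $A$. Every morphism $\BB G'\to\ast$ in $\Ac_J$ has the form $t_{A'}$ with $A'\in J(G')$, so we may write $\Theta(t_A)\simeq t_{A'}$. By Steps~2 and~3, the sets $A$ and $A'$ satisfy the hypothesis of Lemma~\ref{lem:notbohm}. Hence $A\cong\alpha^*A'$ for an isomorphism $\alpha\colon G\to G'$, and so $A\in J(G)$.
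\end{proof}

\appendix
\section{A note on box powers}

Here we prove the comparison between box powers and cartesian powers that was used in Proposition~\ref{prop:theta}. The argument adapts Schwede's proof that $\rho$ is a global equivalence \cite[Theorem~1.3.2]{Sch18} so as to allow permutations of the factors.

\begin{lemm}\label{lem:box}
Let $A$ be a finite $G$-set, $Y$ an orthogonal space with a $G$-action, and $X$ any orthogonal space. Then $\rho\colon Y\boxtimes X^{\boxtimes A}\to Y\times X^A$ induces an equivalence on $\Fix^G$.
\end{lemm}
\begin{proof}
Write $P$ for the source and $Q$ for the target. Points of $P(V)$ are represented by triples $[\psi;z,x]$. Here $\psi=(\psi_j\colon V_j\to V)_{j\in\{0\}\amalg A}$ is a family of linear isometric embeddings with pairwise orthogonal images, $z\in Y(V_0)$, and $x=(x_a)$ with $x_a\in X(V_a)$. The map $\rho$ sends such a point to $(Y(\psi_0)z,(X(\psi_a)x_a)_a)$.

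Let $\Lambda$ be the permutation representation of $G$ on $\{\star,0\}\amalg A$, with orthonormal basis $(e_j)$. For a $G$-representation $V$ define
\[\lambda\colon Q(V)\to P(V\otimes\Lambda),\qquad\lambda(z,x)=[(\id_V\otimes e_j)_{j\in\{0\}\amalg A};z,x].\]
For $t\in[0,\pi/2]$ put $w_j(t)=\cos(t)e_j+\sin(t)e_\star$, and consider the homotopies
\begin{align*}
P(V)&\to P(V\otimes\Lambda),&[\psi;z,x]&\mapsto[(\psi_j\otimes w_j(t))_j;z,x],\\
Q(V)&\to Q(V\otimes\Lambda),&(z,x)&\mapsto\bigl(Y(\id\otimes w_0(t))z,\ (X(\id\otimes w_a(t))x_a)_a\bigr).
\end{align*}
The first is well defined: the embeddings $\psi_j\otimes w_j(t)$ have pairwise orthogonal images because the $\psi_j$ do, and the formula respects precomposition of the $\psi_j$. The map $\lambda$ and both homotopies are $G$-equivariant and natural in $V$. The homotopies start at $\lambda\rho$ and $\rho\lambda$, respectively, and they end at the structure maps induced by $\id_V\otimes e_\star$.

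Now take $G$-fixed points and homotopy colimits over $V\subset\Uc_G$. The representations $V\otimes\Lambda$ are cofinal in the complete universe $\Uc_G\otimes\Lambda$. By Remark~\ref{rem:universe}, both $\lambda\rho$ and $\rho\lambda$ become equivalences. The two-out-of-six property shows that $\Fix^G\rho$ is an equivalence.
\end{proof}

\end{document}
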